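\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\soc}{\mathrm{sc}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}

\title{How Small Can a Verifiably Truthful Mechanism Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent who wants to check that a mechanism is truthful has to read it. How much is there to read, if the mechanism is to be nearly optimal? We answer this question in the decision tree model of Br\^anzei and Procaccia for facility location. For every number $n$ of agents, the best approximation ratio for the social cost among randomized trees of size $2^L$ is
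\[
1+\kappa\sqrt{\max\{0,\,1/L-1/n\}}+o(1/\sqrt L),\qquad \kappa\approx 0.34 .
\]
It is attained by a mechanism that is truthful in expectation, and whose truthfulness can be verified in polynomial time. Universally truthful trees cannot attain it: for large $n$ they need to be polynomially larger. We also show that verifying truthfulness in expectation is coNP-complete in general, as Br\^anzei and Procaccia suspected.
\end{abstract}

\section{Introduction}

A truthful mechanism elicits honest reports only from agents who are convinced that it is truthful. Br\^anzei and Procaccia~\cite{BP} proposed that agents should be able to convince themselves, by running an efficient algorithm on a description of the mechanism. They studied facility location on the line~\cite{PT}, with mechanisms described by decision trees. Their main positive result is that, for each fixed $\epsilon>0$, a universally truthful randomized tree of size $n^{O(1/\epsilon^2)}$ approximates the social cost within $1+\epsilon$. Later analyses of the median of a random sample~\cite{AFP,MST} bring the size down to $2^{O(1/\epsilon^2)}$.

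Is the exponential dependence on $1/\epsilon^2$ necessary? Bounds on the number of sampled agents do not settle this, because a small tree can be deep and can inspect many agents. Is the median of a sample the right mechanism? And does truthfulness itself make the description longer? Our goal is to answer these three questions.

\subsection{Our Approach and Results}

We follow the three steps of~\cite{BP}. Logarithms are in base $2$, $\Phi$ is the standard normal distribution function, and
\[
\kappa=2\max_{z>0} z\,\Phi(-z)\approx 0.34 .
\]

\begin{enumerate}
\item[I] In \S\ref{sec:1} we recall the model, which we do not change, and single out a subclass that we call \emph{sampling trees}.

\item[II] In \S\ref{sec:2} we address the open question of~\cite{BP} on verifying truthfulness in expectation. The problem is coNP-complete (Theorem~\ref{thm:hard}). For sampling trees that draw logarithmically many agents, it is solvable in polynomial time (Theorem~\ref{thm:verify}).

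\item[III] In \S\ref{sec:3} we prove our main result (Theorem~\ref{thm:main}), which gives the optimal approximation ratio as a function of the size, with its leading constant, for all $n$. The lower bound does not assume truthfulness, and the upper bound is achieved by an efficiently verifiable sampling tree. For universal truthfulness we show that the constant is strictly larger, and we determine the exponent of the size up to a factor of less than two (Theorem~\ref{thm:univ}). Figure~\ref{fig} states these results in terms of $\epsilon$.
\end{enumerate}

\begin{figure}[h]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & Lower bound on $c$ & Upper bound on $c$\\
\hline\hline
No incentive constraint & $1$ & $1$\\
\hline
Truthful in expectation & $1$ & $1$\\
\hline
Universally truthful & $1.25$ & $2.46$\\
\hline
\end{tabular}
\caption{Bounds of the form $2^{(c+o(1))\kappa^2/\epsilon^2}$ on the least size of a $(1+\epsilon)$-approximate randomized tree, as $\epsilon\to0$ and $n\epsilon^2\to\infty$.}
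\label{fig}
\end{figure}

\subsection{Related Work}

The closest work concerns sampling. Anagnostides, Fotakis and Patsilinakos~\cite{AFP} show that the median of $\Theta(1/\epsilon^2)$ random agents is $(1+\epsilon)$-approximate as $n\to\infty$. For binary issues, Meir, Sandomirskiy and Tennenholtz~\cite{MST} show that the majority of $k$ random voters has ratio at most $1+3.64/\sqrt k$ for all $n$, and that this order is right for large $n$. Our Lemma~\ref{lem:maj} is their calculation, carried to the exact constant. Brustle et al.~\cite{BFPV} study panel sizes for facility location in more general spaces. These papers count agents. We know of no earlier lower bound on the size of randomized trees for this problem.

The two measures differ because medians are expensive. A tree for the median of $k$ numbers needs at least $2^{(1.5-o(1))k}$ leaves~\cite{FG}, and the algorithm of Dor and Zwick~\cite{DZ} gives $2^{(2.95+o(1))k}$. With that algorithm the median of a sample gives $c=2.95$ in Figure~\ref{fig}. Our optimal mechanism instead truncates the selection method of Floyd and Rivest~\cite{FR}. Our lower bounds draw on two further ideas. O'Donnell and Servedio~\cite{OS} showed that a Boolean decision tree of size $s$ has total degree-one Fourier coefficient at most $\sqrt{\log s}$, which is the reason to expect our rate. An adversary that pairs elements and pushes them to the extremes goes back to Blum et al.~\cite{BFPRT}.

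On the verification side, Rogowski and Dziubi\'nski~\cite{RD} give a finite procedure for checking truthfulness in expectation on metric graphs; our concern is polynomial time. The structural facts that we use are in the spirit of known characterizations of deterministic~\cite{Mou,BJ} and randomized~\cite{EPS} rules, but we prove them directly. Our hardness proof offsets averaging by dictatorships, a device found in~\cite{PT,FW}.

\section{Step I: The Mechanisms}
\label{sec:1}

Each agent $i\in\{1,\dots,n\}$ has a location $x_i\in\mathbb R$, and pays $|x_i-y|$ if the facility is at $y$. The social cost is $\soc(\vx,y)=\sum_i|x_i-y|$, and its minimum over $y$ is $\soc^*(\vx)$. The \emph{ratio} of a mechanism $\M$ is the least $\alpha$ such that $\E[\soc(\vx,\M(\vx))]\le\alpha\,\soc^*(\vx)$ for all $\vx$.

\subsection{Decision Trees}

The following model is that of~\cite{BP}. A \emph{deterministic tree} is a binary tree. Each internal node compares two reports, strictly or weakly. Each leaf $\ell$ outputs a fixed convex combination $y_\ell(\vx)=\sum_i\lambda_{\ell,i}x_i$. We measure \emph{size} by the number of leaves; counting all nodes would double it and affect none of our results.

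A \emph{randomized tree} first picks one of finitely many trees $\T_1,\dots,\T_K$ with given probabilities. The chosen tree may contain parameters $z_1,z_2,\dots$ in place of reports. These are bound, according to a given distribution, to distinct agents that the tree does not name. The deterministic tree that results is a \emph{realization}. The size of a randomized tree is $\sum_r|\T_r|$. If there are no parameters we call it a \emph{lottery}.

A deterministic mechanism is \emph{truthful} if no misreport ever lowers an agent's cost. A randomized tree is \emph{truthful in expectation} if no misreport ever lowers an agent's expected cost. It is \emph{universally truthful} if all its realizations are truthful; this is the property that the algorithm of~\cite{BP} verifies in polynomial time.

\subsection{Sampling Trees}

A \emph{sampling tree of width $k$} is a randomized tree in which
\begin{itemize}
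\item every $\T_r$ mentions only the parameters $z_1,\dots,z_k$, and every leaf outputs one of them;
\item the parameters are bound to a uniformly random $k$-tuple of distinct agents.
\end{itemize}
It defines a mechanism for every $n\ge k$. The median of $k$ random agents is an example. In general the individual trees $\T_r$ need not be truthful, and this freedom is what we will exploit.

\section{Step II: Verifying Truthfulness in Expectation}
\label{sec:2}

All numbers in the description of a mechanism are rational in this section. Proofs are in Appendix~\ref{app:2}.

\subsection{Lotteries}

Universal truthfulness can be checked one tree at a time. Truthfulness in expectation cannot, since small gains in many trees may add up to more than the loss in another. Finding the largest total gain turns out to be a maximum cut problem.

\begin{theorem}\label{thm:hard}
Deciding whether a lottery is truthful in expectation is coNP-complete, even if each of its trees has at most six leaves.
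\end{theorem}

\subsection{Sampling Trees}

For sampling trees, truthfulness has a simple form that can be checked by counting.

\begin{theorem}\label{thm:verify}
A sampling tree of width $k$ is truthful in expectation for all $n\ge k$ if and only if there is a distribution on ranks $J\in\{1,\dots,k\}$, not depending on the reports, such that the output is distributed as the $J$th smallest report in the sample. This can be decided in time $6^k$ times a polynomial in $k$ and the length of the description.
\end{theorem}

In particular, a sampling tree of size at most $s$ and width at most $\log s$ can be verified in time polynomial in $s$ and the bit length of its probabilities.

\section{Step III: The Best Ratio for a Given Size}
\label{sec:3}

Let $\rho(n,s)$ be the infimum of the ratios of all randomized trees of size at most $s$ for $n$ agents. Define $\rho_E(n,s)$ and $\rho_U(n,s)$ in the same way for trees that are truthful in expectation and universally truthful, respectively. Thus $\rho\le\rho_E\le\rho_U$. Throughout, $L=\log s$. Proofs are in Appendix~\ref{app:3}.

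\subsection{Truthfulness in Expectation}

\begin{theorem}\label{thm:main}
As $s\to\infty$, uniformly in $n$, both $\rho(n,s)$ and $\rho_E(n,s)$ equal
\[
1+\kappa\sqrt{\max\Big\{0,\ \frac1L-\frac1n\Big\}}+o\Big(\frac1{\sqrt L}\Big).
\]
The upper bound is achieved by a sampling tree of width at most $L$, whose truthfulness can be verified in time polynomial in $s$.
\end{theorem}

Informally, a tree of size $2^L$ is worth exactly as much as a poll of $L$ agents. For the lower bound, we use profiles on which every comparison reveals a single bit. For the upper bound, we compute the median of about $L$ agents with one bit of branching per agent, and give up on the rare runs that would need more. Giving up destroys the truthfulness of each individual tree. It preserves truthfulness in expectation, because we arrange that the distribution of the rank returned does not depend on the reports, even in the presence of ties.

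\subsection{Universal Truthfulness}

When $L\le(1-\Omega(1))n$, Theorem~\ref{thm:main} and the median of a sample give $\rho_U=1+\Theta(1/\sqrt L)$. One might hope that the constant is again $\kappa$. It is not.

\begin{theorem}\label{thm:univ}
If $s\to\infty$ and $n/L\to\infty$, then
\[
1+(\kappa-o(1))\sqrt{\frac{1.25}{L}}\ \le\ \rho_U(n,s)\ \le\ 1+(\kappa+o(1))\sqrt{\frac{2.46}{L}} .
\]
\end{theorem}

The output of a truthful tree on a two-point profile cannot depend on how ties are resolved. An adversary may therefore resolve them adaptively, and force the tree to spend a fifth of its branching on coin tosses. The upper bound takes a median of medians of three.

Since the three optimal ratios are monotone in $s$, the two theorems give the bounds of Figure~\ref{fig}. They also tell us what polynomial size can buy.

\begin{corollary}
Fix $d>0$. Among trees of size at most $n^d$, the best ratio is $1+(\kappa+o(1))/\sqrt{d\log n}$ under truthfulness in expectation. Under universal truthfulness it is $1+\Theta(1/\sqrt{\log n})$, with a strictly larger constant.
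\end{corollary}

\section{Discussion}

We have not determined the constant for universal truthfulness. It lies between $\kappa\sqrt{1.25}$ and $\kappa\sqrt{2.46}$, and we have no reason to think that either end is tight. A tree for the exact median with fewer leaves would lower the upper bound, so the question is tied to a long-standing gap in the theory of selection.

The separation between the two notions of truthfulness is a matter of description alone. By Theorem~\ref{thm:verify}, our optimal mechanism has the same outcome distribution as a mixture of order statistics, each of which is truthful. What Theorem~\ref{thm:univ} rules out is an equally short description in which every tree is truthful. Finally, our hardness proof uses leaves that average two reports. It leaves open the complexity of verifying lotteries whose leaves are single reports.

\appendix

\section{Proofs for Step II}
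\label{app:2}

\subsection{Lotteries}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
To certify a profitable deviation by agent $i$, specify the weak order of $x_1,\dots,x_n,x_i'$. This fixes the leaf that each tree reaches on each of the two profiles. Specify also the side of $x_i$ on which each of these outputs lies. The existence of a deviation with these data is the feasibility of a system of strict and weak linear inequalities. So the problem is in coNP.

For hardness, take a graph $(V,E)$ and an integer $C\ge1$, and let $\mu$ be the size of a maximum cut. Deciding whether $\mu>C$ is NP-hard~\cite{GJS}. The agents are the vertices and two more, named $0$ and $*$. The lottery picks the following trees with probabilities proportional to their weights:
\begin{itemize}
\item for each edge $e=\{i,j\}$, with weight $2$, the six-leaf tree $y_e=\frac12\big(\med(x_0,x_i,x_j)+x_*\big)$;
\item the dictatorship of agent $0$, with weight $C$;
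\item the dictatorship of each other agent, with weight $|E|$.
\end{itemize}
We compute with weighted costs. An agent other than $0$ who misreports by $\Delta$ moves each $y_e$ by at most $\Delta/2$. It gains at most $|E|\Delta$ on the edge trees, and loses exactly $|E|\Delta$ on its own dictatorship. So it never benefits.

Suppose agent $0$ moves its report across an interval $D$ of length $\Delta$. Then $2y_e$ moves by the length of the set of $t\in D$ that lie between $x_i$ and $x_j$. Each $t$ lies strictly between the endpoints of at most $\mu$ edges. So agent $0$ gains at most $\mu\Delta$ and loses $C\Delta$, and the lottery is truthful in expectation if $\mu\le C$.

If $\mu>C$, put the two sides of a maximum cut at $-1$ and $1$, and let $x_*=-1$ and $x_0=0$. By reporting $1$, agent $0$ moves $y_e$ from $-1/2$ to $0$ for each cut edge, and leaves the other $y_e$ unchanged. It gains $\mu$ and loses $C$.
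\end{proof}

\subsection{Sampling Trees}

The \emph{cell} of a weak order $W$ on the agents is the set of profiles that induce $W$. It is parametrized by the distinct values $v_1<\dots<v_j$. A realization reaches the same leaf throughout a cell, so its output there is a linear form. If agent $i$ is tied with another agent in $W$, then \emph{splitting off} $i$ means moving it to a new class immediately above its old one.

\begin{lemma}\label{lem:split}
Let $\M$ be truthful in expectation, and let $W'$ arise from $W$ by splitting off $i$. Let $y$ and $y'$ be the linear forms that a random realization outputs on the cells of $W$ and $W'$. Then $\E|x_i-y(\vx)|=\E|x_i-y'(\vx)|$ for all $\vx$ in the cell of $W$.
\end{lemma}

\begin{proof}
Let $\vx^\eta$ be $\vx$ with $x_i$ increased by $\eta$. For small $\eta>0$ it lies in the cell of $W'$. Truthfulness gives
\[
\E|x_i-y(\vx)|\le\E|x_i-y'(\vx^\eta)|,\qquad
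\E|x_i+\eta-y'(\vx^\eta)|\le\E|x_i+\eta-y(\vx)| .
\]
Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:verify}]
An order statistic of a fixed set of agents is truthful~\cite{Mou}. If the condition holds, then the outcome distribution is that of a fixed mixture of such mechanisms, so it is truthful in expectation for every $n\ge k$.

Conversely, suppose the mechanism is truthful in expectation for $n=k$. By symmetry, the rank of the output has the same distribution on all profiles with distinct entries. Let $J$ have this distribution, and write $x_{(J)}$ for the $J$th smallest entry of $\vx$. We show that the output is distributed as $x_{(J)}$ on every cell, by downward induction on the number of classes.

Let $W$ have a tie, and split off an agent $i$ from a class $c_0$ of size at least two. On the cell of $W$, let $q_c$ be the probability that the output is $v_c$, and let $q_c'=\Pr[x_{(J)}=v_c]$. The induction hypothesis for $W'$, Lemma~\ref{lem:split} and continuity give
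\[
\sum_c(q_c-q_c')\,|v_c-v_{c_0}|=0\qquad\text{for all }v_1<\dots<v_j .
\]
The functions $|v_c-v_{c_0}|$ with $c\ne c_0$ are linearly independent. Hence $q_c=q_c'$ for $c\ne c_0$, and so also for $c=c_0$. The case $n>k$ follows by conditioning on the sampled set.

To test the condition, it suffices to compute the numbers $q_c$ for each of the $2^{k-1}$ sequences $(k_1,\dots,k_j)$ of class sizes. The sequence $(1,\dots,1)$ gives the distribution of $J$, and thus all the $q'_c$. For a given sequence, the random binding induces a uniformly random chain $\emptyset=A_0\subset\dots\subset A_j=\{1,\dots,k\}$ with $|A_c\setminus A_{c-1}|=k_c$, where $A_c$ indexes the parameters of value at most $v_c$. Now:
\begin{itemize}
\item $z_a\le z_b$ if and only if $b\in A_c$ implies $a\in A_c$, for all $c$;
\item $z_a<z_b$ if and only if $b\in A_c$ implies $a\in A_{c-1}$, for all $c$;
\item $z_a=v_c$ if and only if $a\in A_c\setminus A_{c-1}$.
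\end{itemize}
These conditions involve only consecutive sets of the chain. So the chains that reach a given leaf and output $v_c$ can be counted by dynamic programming over the $3^k$ pairs of nested sets. Summing over the leaves of all trees, with their probabilities, gives $q_c$.
\end{proof}

We record one more consequence of Lemma~\ref{lem:split}, for use in Theorem~\ref{thm:univ}.

\begin{lemma}\label{lem:ties}
Let $\T$ be a truthful deterministic tree and $\vb$ a profile. Let $\vx$ be a profile with distinct entries such that $b_i<b_j$ implies $x_i<x_j$. If $\vx$ reaches the leaf $\ell$, then $\T(\vb)=y_\ell(\vb)$.
\end{lemma}

\begin{proof}
We can pass from the weak order of $\vb$ to the order of $\vx$ by splitting off one agent at a time. Consider one such step, from $W$ to $W'$, splitting off $i$ from class $c$. By Lemma~\ref{lem:split}, $|v_c-y|=|v_c-y'|$ on the cell of $W$. As linear forms in $v_1,\dots,v_j$, therefore, either $y=y'$ or $y+y'=2v_c$. Both forms are convex combinations, so the second case forces $y=y'=v_c$. Thus $y=y'$ on the closure of the cell of $W$, which contains $\vb$.
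\end{proof}

\section{Proofs for Step III}
\label{app:3}

\subsection{Two Preliminary Lemmas}

A point $t$ that is not a reported location divides the agents into two groups. We call the smaller one the \emph{minority}, and denote its size by $a(t)$.

\begin{lemma}\label{lem:cut}
Suppose a mechanism always outputs a reported location. Suppose also that, whenever $1\le a(t)<n/2$, the output is on the minority side of $t$ with probability at most $q(a(t))$. Then its ratio is at most $1+\max_{1\le a<n/2}q(a)\frac{n-2a}{a}$.
\end{lemma}

\begin{proof}
The cost $\soc(\vx,y)$ is the integral over $t$ of the number of agents that $t$ separates from $y$. This number is $a(t)$, plus $n-2a(t)$ if $y$ is on the minority side. The extra term never arises for the mechanism when $a(t)=0$. Since $\soc^*(\vx)\ge\int a(t)\,dt$, the claim follows.
\end{proof}

Write $a/n=p=\frac12-\gamma$, so that $\frac{n-2a}{a}=\frac{2\gamma}{p}$. Let $H$ be the number of marked items among $k$ drawn without replacement from $n$ items, of which $a$ are marked. Put $Q(n,a,k)=\Pr[H>k/2]$. Hoeffding's bounds~\cite{Hoe} state that
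\begin{equation}\label{eq:hoe}
\Pr[|H-kp|\ge t]\le2e^{-2t^2/k},\qquad\text{and}\qquad Q(n,a,k)\le(4p(1-p))^{k/2}\ \text{ if }p\le\tfrac12 .
\end{equation}
The variance of $H$ is $kp(1-p)\frac{n-k}{n-1}$, and $H$ is asymptotically normal when this tends to infinity~\cite{Haj}.

\begin{lemma}\label{lem:maj}
Let $k\le n$ be odd, with $k\to\infty$ and $k/n\to\theta\in[0,1]$. Then
\[
\sqrt k\max_{1\le a<n/2}Q(n,a,k)\frac{n-2a}{a}\ \longrightarrow\ \kappa\sqrt{1-\theta}.
\]
If $\theta<1$, the maximum is attained with $\gamma=O(1/\sqrt k)$.
\end{lemma}

\begin{proof}
Let $u=2\gamma\sqrt k$. For $k\ge4$, the second bound in \eqref{eq:hoe} gives
\begin{equation}\label{eq:tail}
\sqrt k\,Q\,\frac{2\gamma}{p}\le\frac up\,(4p(1-p))^{k/2}\le4u(1-4\gamma^2)^{k/2-1}\le4ue^{-u^2/4}.
\end{equation}
So it suffices to consider $u$ in a bounded interval. There, $\sqrt k\cdot2\gamma/p=(2+o(1))u$, the event $H>k/2$ is $H-kp>u\sqrt k/2$, and the variance of $H$ is $(1-\theta+o(1))k/4$.

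If $\theta<1$, then $Q=\Phi(-u/\sqrt{1-\theta})+o(1)$ uniformly. The maximum of $2u\Phi(-u/\sqrt{1-\theta})$ is $\kappa\sqrt{1-\theta}$, and the admissible values of $u$ are $2\sqrt k/n=o(1)$ apart. If $\theta=1$, Chebyshev's inequality gives $Q\le\min\{1,o(1)/u^2\}$, so $uQ=o(1)$.
\end{proof}

We will also use the following identity. If $\vb\in\{-1,1\}^n$ has $a$ entries equal to $-\sigma$, where $\sigma\in\{-1,1\}$ and $1\le a<n/2$, then $\soc^*(\vb)=2a$, and for $y\in[-1,1]$
\begin{equation}\label{eq:two}
\frac{\soc(\vb,y)}{\soc^*(\vb)}=1+\frac{n-2a}{a}\cdot\frac{1-\sigma y}{2}.
\end{equation}
If $y=\sum_i\lambda_ib_i$, then $(1-\sigma y)/2$ is the probability of error when we pick $i$ with probability $\lambda_i$ and guess that $\sigma=b_i$. Below, $h$ is the binary entropy function.

\subsection{Truthfulness in Expectation}

To prove Theorem~\ref{thm:main} uniformly in $n$, it suffices to consider sequences with $s\to\infty$ and $L/n\to\theta\in[0,\infty]$. We must show that the optimal ratio is $1+(\kappa\sqrt{\max\{0,1-\theta\}}+o(1))/\sqrt L$.

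\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
We may assume $\theta<1$. Let $k$ be the least odd integer that is at least $L+\sqrt L$. Then $k\le n$ eventually, and $k/n\to\theta$. Let $a$ attain the maximum in Lemma~\ref{lem:maj}, so that $\gamma=O(1/\sqrt k)$.

Choose $\sigma\in\{-1,1\}$ uniformly, and then $\vb\in\{-1,1\}^n$ uniformly among the vectors with exactly $a$ entries $-\sigma$. For $\delta>0$, consider the profile
\[
x_i=b_i(1+i\delta).
\]
If $i<j$, then $x_i<x_j$ exactly when $b_j=1$, and $x_i>x_j$ otherwise. So on these profiles each realization is a Boolean decision tree that queries one bit of $\vb$ at each node. This tree does not depend on $\delta$. After deleting the nodes whose outcome is already known, it has at most $s$ leaves and never repeats a query. At a leaf, let it guess $\sigma$ as described after \eqref{eq:two}, at the price of at most one more query. Letting $\delta\to0$, we see that the ratio of the mechanism is at least
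\begin{equation}\label{eq:err}
1+\frac{n-2a}{a}\Pr[\text{the guess is wrong}].
\end{equation}

We claim that each such tree reaches depth $k$ with probability $o(1)$. Extend short paths by arbitrary new queries, so that there are always $k$ answers. Given $\sigma$, these are distributed as draws without replacement. A particular sequence with $j$ entries $-\sigma$ has probability
\[
\binom{n-k}{a-j}\Big/\binom na=\Pr[H=j]\Big/\binom kj\le1\Big/\binom kj .
\]
By \eqref{eq:hoe}, $|j-k/2|\le k^{2/3}$ except with probability $o(1)$. For such $j$, the inequality $h(x)\ge4x(1-x)$ gives
\[
\binom kj\ge\frac{2^{k\,h(j/k)}}{k+1}\ge\frac{2^{k-4k^{1/3}}}{k+1}.
\]
The tree has at most $s$ nodes at depth $k$. So it reaches that depth with probability at most $o(1)+(k+1)2^{L-k+4k^{1/3}}=o(1)$, as claimed.

Up to an event of probability $o(1)$, then, the guess is based on at most $k$ queries. The best guess from $k$ queries is their majority. Indeed, for $j<k/2$ the number $a-j$ is at least as close to $(n-k)/2$ as $a-(k-j)$ is, so $\binom{n-k}{a-j}\ge\binom{n-k}{a-(k-j)}$. Hence the guess is wrong with probability at least $Q(n,a,k)-o(1)$. Since $(n-2a)/a=O(1/\sqrt k)$ and $k\sim L$, the bound follows from \eqref{eq:err} and Lemma~\ref{lem:maj}.
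\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
If $n\le L/6$, sample all agents and output their median. This takes fewer than $6n$ comparisons~\cite{BFPRT}, so the size is at most $s$, and the ratio is $1$.

Otherwise, let $k$ be the largest odd integer not exceeding $\min\{n,L-L^{3/4}\}$. Then $k=\Theta(L)$ and $k/n\to\min\{\theta,1\}$. Moreover, $k\sim L$ if $\theta\le1$. Choose an odd $m=k^{2/3}+O(1)$, and put
\[
g=\frac{m+1}{2},\qquad r=\lceil\sqrt m\,\ln k\rceil,\qquad w=\Big\lceil\frac{3rk}{m}\Big\rceil=O(k^{2/3}\log k).
\]

\smallskip\noindent\emph{The mechanism.} Order the parameters $z_1,\dots,z_k$ by value, breaking ties by index. For $i<j$, comparing $z_i$ and $z_j$ in this order is the single test $z_i\le z_j$. All ranks and comparisons below refer to this order. The chance node picks a uniformly random set $I$ of $m$ parameters, and runs the following tree $\T_I$.
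\begin{enumerate}
\item Sort $I$. Let $u$, $f$ and $v$ be its elements in positions $g-r$, $g$ and $g+r$.
\item Go through the parameters outside $I$ and label each \emph{low}, \emph{middle} or \emph{high}, according to whether it is below $u$, between $u$ and $v$, or above $v$. As soon as $w+1$ of them are middle, stop and output $f$.
\item Sort all parameters from $u$ to $v$. Their ranks among $z_1,\dots,z_k$ are now known. If one of them has rank $(k+1)/2$, output it. Otherwise output $f$.
\end{enumerate}

\smallskip\noindent\emph{Size.} A sorting tree for $j$ elements with no redundant comparisons has $j!$ leaves. The choice of $I$ and stage 1 therefore contribute a factor $\binom km m!\le k^m$. Stage 2 has one leaf for each possible sequence of labels. No such sequence is a prefix of another, and each has at most $w+1$ middle labels. Padding them to length $k$ with low labels shows that there are at most $(k+1)^{w+1}2^k$ of them. Stage 3 contributes at most $(w+m)!\le k^{w+m}$. The size is thus at most
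\[
2^k(k+1)^{2m+2w+1}=2^{k+O(k^{2/3}\log^2k)}\le s .
\]

\smallskip\noindent\emph{Truthfulness.} Fix the reports and the binding. Let $R_1<\dots<R_m$ be the ranks of the elements of $I$. The output has rank $J=(k+1)/2$ if
\begin{equation}\label{eq:good}
R_{g-r}\le\frac{k+1}2\le R_{g+r}\qquad\text{and}\qquad R_{g+r}-R_{g-r}-2r\le w,
\end{equation}
and it has rank $J=R_g$ otherwise. Whatever the reports and the binding, $\{R_1,\dots,R_m\}$ is a uniformly random $m$-subset of $\{1,\dots,k\}$. So the distribution of $J$ is fixed. By Theorem~\ref{thm:verify}, the mechanism is truthful in expectation, and since $k\le L$ this can be verified in time polynomial in $s$.

\smallskip\noindent\emph{Ratio.} Let $X_j$ be the number of indices $i$ with $R_i\le j$. By \eqref{eq:hoe} and a union bound, $|X_j-mj/k|<r/2$ for all $j\le k$, except with probability at most $\beta=2ke^{-(\ln k)^2/2}$. Taking $j=R_i$ then gives $|R_i-ik/m|<rk/(2m)$ for all $i$. This implies $R_{g-r}<k/2<R_{g+r}$ and $R_{g+r}-R_{g-r}<3rk/m$, and hence \eqref{eq:good}.

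The fallback $f$ is the median of $m$ uniformly random agents. So Lemma~\ref{lem:cut} applies with
\[
q(a)=Q(n,a,k)+\min\{\beta,\,Q(n,a,m)\}.
\]
Multiplied by $(n-2a)/a$, the second term is at most $2\beta$ if $p\ge1/4$. If $p<1/4$, it is at most $(4p(1-p))^{m/2}/p\le4(3/4)^{m/2-1}$. Both bounds are $o(1/\sqrt k)$. Lemma~\ref{lem:maj} handles the first term and completes the proof.
\end{proof}

\subsection{Universal Truthfulness}

\begin{proof}[Proof of Theorem~\ref{thm:univ}, upper bound]
For odd $m$, sample $3m$ agents, split them into $m$ triples, and output the median of the medians of the triples. As a function of one agent's report, the output of a realization is a composition of projections onto intervals. It is therefore itself the projection onto an interval, possibly a single point, so the realization is truthful.

The median of $m$ numbers can be found with $(2.95+o(1))m$ comparisons~\cite{DZ}, so the size is at most $6^m2^{(2.95+o(1))m}$. We can thus take $m=(1-o(1))L/(2.95+\log6)$, which gives $9m/4\ge(1-o(1))L/2.46$.

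Fix a minority of size $a<n/2$. Let $Y$ count the triples that contain at least two of its members. The output is on the minority side exactly when $Y>m/2$. Each triple is counted with probability
\[
\frac{a(a-1)(3n-2a-2)}{n(n-1)(n-2)}\le p .
\]
Draws without replacement are negatively associated, and so are increasing functions of disjoint blocks of them~\cite{JP}. Hence $\E e^{\lambda Y}\le(1-p+pe^\lambda)^m$ for $\lambda\ge0$, and $\Pr[Y>m/2]\le(4p(1-p))^{m/2}$. By the calculation in \eqref{eq:tail}, only $\gamma=O(1/\sqrt m)$ matters in Lemma~\ref{lem:cut}.

The minority indicators of $3m$ draws with and without replacement differ by $O(m/n)=o(1)$ in total variation~\cite{DF}. With replacement, the triples are independent, and each is counted with probability $3p^2-2p^3=\frac12-\frac32\gamma+2\gamma^3$. So $\Pr[Y>m/2]=\Phi(-3\gamma\sqrt m)+o(1)$ in this range. The ratio is therefore at most
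\[
1+\max_{\gamma>0}4\gamma\,\Phi(-3\gamma\sqrt m)+o\Big(\frac1{\sqrt m}\Big)=1+\frac{\kappa+o(1)}{\sqrt{9m/4}} .\qedhere
\]
\end{proof}

For the lower bound, fix $\eta>0$, and let $z$ satisfy $2z\Phi(-z)=\kappa$. Put
\[
V^*=\Big(\frac45+\eta\Big)L,\qquad \gamma=\frac{z}{2\sqrt{V^*}}.
\]
From now on the entries of $\vb\in\{-1,1\}^n$ are independent, and $p$ denotes the probability that $b_i=1$. We write $P_+$, $P_0$ and $P_-$ for the cases $p=\frac12+\gamma$, $\frac12$ and $\frac12-\gamma$.

\begin{lemma}\label{lem:adv}
Let $\sigma\in\{-1,1\}$ be uniform and let $\vb\sim P_\sigma$. Uniformly over truthful deterministic trees $\T$ of size at most $s$,
\[
\E\Big[\frac{1-\sigma\T(\vb)}2\Big]\ge\Phi(-z)-o(1).
\]
\end{lemma}

\begin{proof}
It suffices to prove this along an arbitrary sequence of trees with $s\to\infty$.

\smallskip\noindent\emph{The adversary.} An adversary who knows $\vb$ answers the comparisons of $\T$, and builds a strict order of the agents as it goes. Each agent is \emph{fresh}, \emph{paired}, \emph{single} or \emph{placed}. Initially all are fresh. A pair consists of a \emph{top} and a \emph{bottom}, and the bit of the top is at least that of the bottom.

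To \emph{place} agent $i$ is to put it above all unplaced agents if $b_i=1$, and below all of them if $b_i=-1$. To \emph{expose} an unplaced agent $i$ is to reveal $b_i$ and place $i$, with the following proviso when $i$ has a partner $j$. If $i$ is a top with $b_i=-1$ or a bottom with $b_i=1$, then $b_j=b_i$, and $j$ is placed immediately before $i$ is. Otherwise $j$ becomes single. In every case the top ends up above the bottom.

When $\T$ compares two distinct agents, the adversary acts as follows.
\begin{itemize}
\item If one of them is placed, or they are partners, the answer is already determined.
\item If both are fresh, it pairs them. The one with the larger bit becomes the top, with a fair coin deciding if the bits are equal. It answers that the top is larger.
\item Otherwise, it exposes the first of the two that is not fresh. The other remains unplaced, so the answer determines the revealed bit and is determined by it.
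\end{itemize}
We call each pairing and each exposure a \emph{step}. The sequence of outcomes of the steps and the leaf $\ell$ that is reached determine each other.

Exposing all remaining agents at the end would yield a strict order that agrees with every answer, and in which every $-1$ precedes every $1$. By Lemma~\ref{lem:ties}, $\T(\vb)=\sum_i\lambda_{\ell,i}b_i$. So the expectation in the lemma is the error probability of the following test. Run the process, pick $i$ with probability $\lambda_{\ell,i}$, expose $i$ as a last step if it is unplaced, and guess $\sigma=b_i$.

Given the history, the bits of different pairs, singles and fresh agents are independent. The (top, bottom) bits of a pair are $(1,1)$, $(1,-1)$ and $(-1,-1)$ with probabilities $p^2$, $2p(1-p)$ and $(1-p)^2$. Each step has two outcomes, one of which has the conditional probability $\pi(p)$ listed below. The last column is $v=\pi'(\frac12)^2/\big(4\pi(\frac12)(1-\pi(\frac12))\big)$, which is a quarter of the Fisher information of the step.
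\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Step & $\pi(p)$ & $\pi(1/2)$ & $v$\\
\hline\hline
Pairing & $1/2$ & $1/2$ & $0$\\
Exposing a paired agent & $p^2$ or $(1-p)^2$ & $1/4$ & $4/3$\\
Exposing a single & $p/(2-p)$ or $(1-p)/(1+p)$ & $1/3$ & $8/9$\\
Exposing a fresh agent (last step only) & $p$ & $1/2$ & $1$\\
\hline
\end{tabular}
\end{center}

\smallskip\noindent\emph{The information gathered is small.} Let $N_1,N_2,N_3$ count the steps of the first three kinds on the way to the leaf, and let $V=\frac43N_2+\frac89N_3$. We work under $P_0$. There are at most $s$ leaves, so with probability at least $1-2^{-\sqrt L}$ the leaf reached satisfies $-\log P_0(\ell)\le L+\sqrt L$. Every outcome has conditional probability at most $3/4$, so in that case there are at most $3L$ steps.

Consider two martingales with bounded increments, stopped at the leaf or after $3L$ steps. The first is minus the logarithm of the probability of the history, less the sum of the conditional entropies of its steps. The second is the number of singles created, less $3/4$ of the number of exposures of paired agents. Both have variance $O(L)$. Hence, with probability $1-o(1)$,
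\[
N_1+h(\tfrac14)N_2+h(\tfrac13)N_3\le L+o(L),\qquad N_3\le\tfrac34N_2+o(L).
\]
Also $N_2\le N_1$. Using $h(\frac13)<\frac{10}9$ and $h(\frac14)+\frac34h(\frac13)=\frac32$, we obtain
\begin{align*}
\tfrac54V&=\tfrac53N_2+\big(\tfrac{10}9-h(\tfrac13)\big)N_3+h(\tfrac13)N_3\\
&\le\big(1+h(\tfrac14)\big)N_2+h(\tfrac13)N_3+o(L)\ \le\ L+o(L).
\end{align*}
So $V\le V^*-2$ with probability $1-o(1)$.

\smallskip\noindent\emph{Little information forces errors.} Modify the test as follows. Interrupt it once it has made more than $3L+1$ steps, or once the sum of the values $v$ reaches $V^*$. After it ends or is interrupted, reveal new independent bits of bias $p$, each a step with $v=1$, until the sum is at least $V^*$. This experiment has $O(L)$ steps, and the values $v$ always sum to $V^*+O(1)$. Let $G$ be the event that the test ends without interruption. We have shown that $P_0(G)\to1$.

Let $\Lambda_\pm$ be the likelihood ratio of the record of the experiment under $P_\pm$, relative to $P_0$. The choice of the index $i$ contributes a factor $1$. Step $t$ contributes a factor $1\pm2\gamma\xi_t+r_t^\pm$, where $2\xi_t$ is the derivative at $p=\frac12$ of the natural logarithm of the probability of its outcome, and $r_t^\pm=O(\gamma^2)$. Under $P_0$, both $\xi_t$ and $r_t^\pm$ have conditional mean zero, and $\xi_t$ is bounded with conditional variance $v_t$.

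By Chebyshev's inequality, $\sum_tr_t^\pm\to0$ and $\sum_t\xi_t^2/V^*\to1$ in probability. Expanding the logarithm, and using $2\gamma\sqrt{V^*}=z$, we get
\[
\ln\Lambda_\pm=\pm zZ-z^2/2+o(1)\quad\text{in probability},\qquad Z=\frac1{\sqrt{V^*}}\sum_t\xi_t .
\]
The increments of $Z$ are $O(1/\sqrt L)$ and their conditional variances sum to $1+o(1)$. By the martingale central limit theorem~\cite[Chapter 3]{HH}, $Z$ converges in distribution to a standard normal variable $Z_0$.

On $G$, the guess is a function of the record. So the error probability is at least $\frac12\E_0[\min\{\Lambda_+,\Lambda_-\}\mathbf 1_G]$. By Fatou's lemma, the lower limit of this quantity is at least $\frac12\E[e^{-z|Z_0|-z^2/2}]=\Phi(-z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}, lower bound]
Let $\M$ be universally truthful of size at most $s$, and draw $\sigma$ and $\vb$ as in Lemma~\ref{lem:adv}. The lemma applies to every realization of $\M$. Since $n/L\to\infty$, we have $\gamma\sqrt n\to\infty$. So with probability $1-o(1)$, the number $a$ of entries $-\sigma$ satisfies $(n-2a)/a=(4+o(1))\gamma$. Averaging \eqref{eq:two} over these profiles shows that the ratio of $\M$ is at least
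\[
1+(4-o(1))\gamma\,\big(\Phi(-z)-o(1)\big)=1+\frac{\kappa-o(1)}{\sqrt{(4/5+\eta)L}} .
\]
As $\eta>0$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
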